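\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mdframed}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NPPP}{\mathsf{NP}^{\mathsf{PP}}}

\title{Choosing the Best Shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shadow simplex method follows the boundary of a planar projection, which is
determined by an auxiliary objective that the user may choose. We determine the
complexity of choosing it optimally. Deciding whether some auxiliary objective
reaches the optimum within a given number of pivots is $\NPPP$-complete, even on
simple polytopes. Moreover, for a linear program with $m$ inequalities it is
$\NP$-hard to tell whether $m$ pivots suffice or more than $2^{m/6}$ are needed,
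and this gap is optimal up to the constant in the exponent. With a second
construction, we show that finding a shortest coherent monotone path is also
$\NPPP$-complete, and $\NP$-hard to approximate within a factor
$2^{\Omega(\sqrt m)}$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the efficiency of the simplex method concerns a
single pivot rule, the shadow rule of Gass and Saaty~\cite{GS}. It underlies the
average-case analysis of Borgwardt~\cite{Bo} and the smoothed analysis of
Spielman and Teng~\cite{ST}. The rule has one free parameter, an auxiliary
objective, and several positive results come from choosing this parameter well.
Kelner and Spielman~\cite{KS} and Dadush and H\"ahnle~\cite{DH} choose it at
random. Black, De Loera, Kafer and Sanit\`a~\cite{BDKS} give explicit choices
that lead to short paths on $0/1$-polytopes.

In the other direction, Murty~\cite{Mu} and Goldfarb~\cite{Go} showed that a bad
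choice can lead to exponentially many pivots; see also~\cite{AZ}.
Black~\cite{Bl} found linear programs and starting vertices for which every
choice is bad. Recently, Black and Xue~\cite{BX} showed that this can happen even
when the path starts at the minimum of the objective, where the auxiliary
objective is unrestricted. So some linear programs have a good auxiliary
objective and others have none. Can one recognize which is the case, and find a
good one when it exists? To our knowledge this has remained open. We show that
both tasks are intractable, and we identify the exact complexity class of the
first.

Let $P\subseteq\R^d$ be a full-dimensional polytope given by $m$ rational
inequalities, and let $c\neq0$ be an objective to be maximized. We write
$P_t=\{z\in P: c^\intercal z=t\}$ for the \textbf{slice} at height $t$. A vector
$w$ is \textbf{generic} if it has a unique maximizer on every nonempty slice.
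These maximizers then trace a path $\Gamma_w$ in the graph of $P$, from the
$c$-minimal face to the $c$-maximal face. Such a path is called a
\textbf{coherent monotone path}~\cite{BS}. Its edges correspond to the walls of
the normal fan crossed by the line $w+\R c$, and it does not change under small
changes of $w$. If $\Gamma_w$ contains a vertex $v$, its part from $v$ onwards is
a \textbf{shadow path} from $v$. These are the paths that the shadow rule can
follow from $v$.

We call a vertex \textbf{nondegenerate} if exactly $d$ of the inequalities are
tight at it, and we call $P$ \textbf{simple} if all its vertices are
nondegenerate. The edges of a shadow path are then exactly the pivots of the
method. We study the following problem.

\medskip
\begin{mdframed}
\textsc{Shadow-Distance}

\noindent\textbf{Input:} A simple polytope $P$ given by $m$ inequalities, an
objective $c$, a vertex $v$ of $P$, and a number $\ell$ in binary.

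\noindent\textbf{Decision:} Is there a shadow path from $v$ with at most $\ell$
edges?
\end{mdframed}
\medskip

For a \emph{fixed} auxiliary objective, Adler, Papadimitriou and
Rubinstein~\cite{APR} showed that one can test in polynomial time whether a given
basis lies on the path, while the work of Disser and Skutella~\cite{DS} shows
that counting the steps of parametric algorithms is $\NP$-hard. For
\emph{arbitrary} monotone paths, finding a shortest one is $\NP$-hard, even
approximately~\cite{DKS,CS}. The latter results do not apply here, because a
shortest monotone path need not be a shadow path. Our first result places the
problem well above $\NP$.

\begin{theorem}\label{thm:complete}
\textsc{Shadow-Distance} is $\NPPP$-complete.
\end{theorem}

By Toda's theorem~\cite{To}, the problem is therefore hard for the entire
polynomial hierarchy. Our second result says that even the crudest approximation
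is out of reach.

\begin{theorem}\label{thm:gap}
It is $\NP$-hard to distinguish instances of \textsc{Shadow-Distance} that have a
shadow path from $v$ with at most $m$ edges from instances in which every shadow
path from $v$ has more than $2^{m/6}$ edges.
\end{theorem}

A polytope with $m$ inequalities has at most $2^m$ vertices, so only the constant
$1/6$ can be improved. The hardness persists when a good choice is promised to
exist.

\begin{cor}\label{cor:search}
Unless $\mathsf{P}=\NP$, no polynomial-time algorithm finds an auxiliary
objective whose shadow path has at most $2^{m/6}$ edges on all instances that
have a shadow path with at most $m$ edges.
\end{cor}

The proofs of these statements use the starting vertex to restrict the auxiliary
objective. One may therefore ask whether the problem becomes easier when nothing
restricts it.

\medskip
\begin{mdframed}
\textsc{Coherent-Length}

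\noindent\textbf{Input:} A simple polytope $P$ given by $m$ inequalities, an
objective $c$ with a unique minimizer and a unique maximizer on $P$, and a number
$\ell$ in binary.

\noindent\textbf{Decision:} Is there a coherent monotone path with at most $\ell$
edges?
\end{mdframed}
\medskip

\begin{theorem}\label{thm:coherent}
\textsc{Coherent-Length} is $\NPPP$-complete. It is $\NP$-hard to distinguish
instances that have a coherent monotone path with at most $m$ edges from
instances in which every such path has at least $2^{\sqrt{m/7}}$ edges.
\end{theorem}

We outline the argument. The objective is always a coordinate $t$, which we think
of as time. The signs of some entries of $w$ encode a truth assignment. As time
passes, the maximizer of $w$ on the slice evaluates a formula on all assignments
to a second set of variables. Whenever the formula is true, the maximizer
oscillates exponentially many times.

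The oscillation comes from iterating the tent map. This is the mechanism behind
exponential shadows~\cite{Go,AZ} and depth separations for neural
networks~\cite{Te}, and evaluating circuits by linear programs goes back
to~\cite{DLR}. The difficulty is that $w$ is chosen by an adversary, who would
like the evaluation to fail. In Section~\ref{sec:shadow} we change coordinates so
that the evaluation is correct for all $w$ in an orthant, and we make the
starting vertex enforce that orthant. (Controlling the auxiliary objective
through the starting vertex is also the approach of~\cite{Bl}.) In
Section~\ref{sec:coherent} we instead attach a gadget that makes the path very
long whenever $w$ lies outside the orthant. Section~\ref{sec:upper} proves
membership in $\NPPP$.

\section{Shadow Paths}\label{sec:shadow}

We reduce from the following problem.

\medskip
\begin{mdframed}
\textsc{Min-Count}

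\noindent\textbf{Input:} A formula $\psi(X_1,\dots,X_n,Y_1,\dots,Y_k)$ built from
literals by binary $\wedge$ and $\vee$, and an integer $0\le r<2^k$.

\noindent\textbf{Decision:} Is there $\sigma\in\{0,1\}^n$ with $\#(\sigma)\le r$,
where $\#(\sigma)$ is the number of $\pi\in\{0,1\}^k$ for which
$\psi(\sigma,\pi)$ is true?
\end{mdframed}
\medskip

The problem \textsc{E-Majsat} asks, for a formula $\varphi(X,Y)$, whether there
is $\sigma$ such that $\varphi(\sigma,\pi)$ holds for a majority of all $\pi$. It
is $\NPPP$-complete~\cite{LGM}. Taking $\psi=\neg\varphi$ shows that
\textsc{Min-Count} is $\NPPP$-hard. Its special case $k=r=0$ contains
\textsc{Sat} in the same way.

We first turn $\psi$ into a piecewise linear computation with inputs
$x\in[0,1]^n$ and $t\in\R$. A \textbf{network} is a sequence of \textbf{gates}
$z_i=\min(a_i,b_i)$, where $a_i$ and $b_i$ are integer affine functions of
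$x,t,z_1,\dots,z_{i-1}$. Since $\max(a,b)=-\min(-a,-b)$, a maximum also costs one
gate. Let $T(a)=\min(2a,2-2a)$ be the tent map, and let $K\ge1$ be a parameter.
Our network computes the following values, in this order.
\begin{enumerate}
\item[(N1)] $X_i^+=\min(1,2x_i)$ and $X_i^-=\min(1,2-2x_i)$ for $i\le n$.
\item[(N2)] $t_j=T(t_{j-1})$ for $1\le j\le k+1$, where $t_0=t$. We put
$\rho=t_{k+1}$ and $Y_j^\pm=\pm2^k(2t_{j-1}-1)$ for $1\le j\le k$.
\item[(N3)] The value $\Psi$ obtained from $\psi$ by replacing the literals with
$X_i^\pm,Y_j^\pm$ and the connectives $\wedge,\vee$ with $\min,\max$.
\item[(N4)] $s_0=\max(0,\min(\Psi,\rho))$.
\item[(N5)] $s_l=T(s_{l-1})$ for $1\le l\le K$.
\end{enumerate}
Let $h$ be the number of gates in (N1)--(N4), and let $N=h+K$. Note that
$h\ge2n+k+3$ and that $s_0,\dots,s_K\in[0,1]$. We call the $2^k$ intervals
$[j2^{-k},(j+1)2^{-k}]\subseteq[0,1]$ \textbf{cells}.

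\begin{lem}\label{lem:network}
For $t$ in a cell $I$ we have $\rho=2^{k+1}\operatorname{dist}(t,\partial I)$.
There is a bijection $I\mapsto\pi(I)$ from the cells to $\{0,1\}^k$ such that the
following hold for every $\sigma\in\{0,1\}^n$.
\begin{enumerate}
\item[(a)] Suppose that $x_i\ge1/2$ whenever $\sigma_i=1$ and $x_i\le1/2$
whenever $\sigma_i=0$. If $t\in I$ and $\psi(\sigma,\pi(I))$ is true, then
$s_0=\rho$.
\item[(b)] Suppose that $x=\sigma$. If $t\notin[0,1]$, or if $t\in I$ and
$\psi(\sigma,\pi(I))$ is false, then $s_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $T$ sends each half of $[0,1]$ affinely onto $[0,1]$. Hence $t_k$ maps
each cell affinely onto $[0,1]$, which gives the formula for $\rho$. For
$j\le k$, the function $2t_{j-1}-1$ is affine on $I$ with slope $\pm2^j$ and has
no zero in the interior of $I$. Let $\pi(I)_j=1$ if it is positive there, and
$\pi(I)_j=0$ otherwise. By induction on $k$, this defines a bijection. On $I$ we
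have $|Y_j^\pm|\ge2^{k+j}\operatorname{dist}(t,\partial I)\ge\rho$. So true
$Y$-literals have value at least $\rho$ and false ones have value at most $0$.

In (a), true $X$-literals have value $1\ge\rho$. By induction, every true
subformula has value at least $\rho$, so $s_0=\rho$. In (b), false $X$-literals
have value $0$. So on $I$ every false subformula has value at most $0$, and
$s_0=0$. If $t\notin[0,1]$, then $t_1,\dots,t_{k+1}<0$ and again $s_0=0$.
\end{proof}

Next we relax each gate to the inequalities $z_i\le a_i$, $z_i\le b_i$, and we
change coordinates. Let $A\ge1$ bound the sum of the absolute values of the
coefficients of each $a_i$ and $b_i$. Define $u\in\R^N$ recursively by
\[u_i=z_i+A^i\sum_{j<i}u_j.\]
This is an invertible linear change of variables. When $a_i$ or $b_i$ is
rewritten in terms of $u_1,\dots,u_{i-1}$, each of these variables gets a
coefficient of absolute value at most $A^i$. So the relaxed gates become
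\begin{equation}\label{eq:gates}
u_i\le\alpha_i,\qquad u_i\le\beta_i\qquad(i\le N),
\end{equation}
where $\alpha_i,\beta_i$ are affine functions of $x,t,u_1,\dots,u_{i-1}$ with
\emph{nonnegative coefficients on the $u_j$}. By induction, for fixed $x$ and $t$
the system~\eqref{eq:gates} has a coordinatewise greatest solution. It is given
by $u_i=\min(\alpha_i,\beta_i)$, that is, by evaluating the network.

We now add inequalities that hide the network at early and late times. Let
$H\ge1$ bound the sum of the absolute values of the coefficients of each
$\alpha_i$ and $\beta_i$, including the constant term. Put
\[\gamma=\frac1{N+1},\qquad \tau_i=-1+i\gamma,\qquad B_i=(12H/\gamma)^i,\]
and define the \textbf{caps} and their total slacks by
\[C_i^-=B_i(t-\tau_i),\qquad C_i^+=B_i(1-t-\tau_i),\qquad
S^\pm=\sum_{i=1}^N(C_i^\pm-u_i).\]
Define $\delta$ by $\delta\,(n+7\sum_iB_i)=1/2$. The polytope $P$ consists of the
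points $(x,u,t)$ that satisfy~\eqref{eq:gates} and
\begin{gather}
0\le x_i\le1\quad(i\le n),\qquad
-3B_i\le u_i,\quad u_i\le C_i^-,\quad u_i\le C_i^+\quad(i\le N),\label{eq:caps}\\
\delta\sum_ix_i\le t+2,\qquad
\delta\Big(\sum_ix_i+S^+\Big)\le3-t.\label{eq:ends}
\end{gather}
The objective is $t$. There are $2n+5N+2$ inequalities, and they can be written
down in time polynomial in $K$ and the size of $\psi$. The polytope is
full-dimensional and lies in the box $\mathcal B$ given by $x\in[0,1]^n$,
$|u_i|\le3B_i$ and $-2\le t\le3$.

\begin{lem}\label{lem:caps}
The following hold at every point of $\mathcal B$.
\begin{enumerate}
\item[(a)] If $t\le\tau_i-\gamma/2$, then $C_i^-\le\min(\alpha_i,\beta_i)-3$. If
$t\ge\tau_i+\gamma/2$, then $C_i^-\ge\max(\alpha_i,\beta_i)+3$. The same holds
for $C_i^+$ with $1-t$ in place of $t$.
\item[(b)] $\min(\alpha_i,\beta_i,C_i^-,C_i^+)\ge-2B_i$.
\item[(c)] The first inequality of~\eqref{eq:ends} has slack at least $1/2$ if
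$t\ge-1$, and the second has slack at least $1/2$ if $t\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\mathcal B$ we have $|\alpha_i|,|\beta_i|\le3HB_{i-1}=\gamma B_i/4$, where
$B_0=1$. If $|t-\tau_i|\ge\gamma/2$, then $|C_i^-|\ge\gamma B_i/2$. Since
$\gamma B_i/4\ge3$, this gives (a). Since $-1<\tau_i<0$, we have
$-2B_i\le C_i^\pm\le4B_i$. This gives (b), and also $S^+\le7\sum_iB_i$, which
gives (c).
\end{proof}

In particular, for $t\le-1$ the inequalities~\eqref{eq:gates} and the caps
$C_i^+$ are redundant, so $u$ ranges over the box $-3B_i\le u_i\le C_i^-$. The
minimal face of $P$ is this box at $t=-2$ and $x=0$. Our starting vertex $v$ is
its corner $u_i=C_i^-$, which is nondegenerate. Thus
\begin{equation}\label{eq:orthant}
\text{$\Gamma_w$ contains $v$ only if all $u$-entries of $w$ are positive.}
\end{equation}
For $t\in[0,1]$, on the other hand, all caps and both inequalities
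of~\eqref{eq:ends} are redundant. This is where the path is forced to be long.

\begin{lem}\label{lem:lower}
Let $w$ have positive $u$-entries and nonzero $x$-entries. Let $\sigma_i=1$ if
the $x_i$-entry of $w$ is positive, and $\sigma_i=0$ otherwise. If $w$ has a
unique maximizer on $P_t$ for all $t\in[0,1]$, then the curve of these maximizers
has at least $2^{K+1}\#(\sigma)$ affine pieces.
\end{lem}

\begin{proof}
Let $(x,u,t)$ be the maximizer for some $t\in[0,1]$. Apart from $0\le x_i\le1$
and the redundant inequalities~\eqref{eq:ends}, the variable $x_i$ occurs only in
$X_i^+\le2x_i$ and $X_i^-\le2-2x_i$. As $X_i^\pm\le1$, moving $x_i$ to $1/2$
preserves feasibility. Optimality therefore gives $x_i\ge1/2$ if $\sigma_i=1$,
and $x_i\le1/2$ if $\sigma_i=0$. Since the $u$-entries of $w$ are positive, $u$
is the greatest solution of~\eqref{eq:gates}. So the maximizer evaluates the
network correctly.

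By Lemma~\ref{lem:network}(a), on each of $\#(\sigma)$ cells the value $s_0$ goes
from $0$ to $1$ and back. Hence $s_K=T^K(s_0)$ has total variation $2^{K+1}$ on
each such cell. But $s_K$ is an affine function of the point $(x,u,t)$, and it
stays in $[0,1]$ along the curve. So each affine piece contributes at most $1$ to
its variation.
\end{proof}

The polytope $P$ need not be simple. Let $\tilde P$ be obtained by relaxing its
$j$th inequality by $\varepsilon^j$, where $\varepsilon=2^{-L}$ and $L$ is a
sufficiently large polynomial in the encoding length of $P$. We use the standard
properties of this lexicographic perturbation, which follow from Cramer's rule:
$\tilde P$ is simple, and every feasible basis of $\tilde P$ is a feasible basis
of $P$. So the normal fan of $\tilde P$ refines that of $P$, and each
nondegenerate vertex of $P$ corresponds to a vertex of $\tilde P$ with the same
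normal cone. Write $\tilde v$ for the vertex corresponding to $v$.

If $w$ is generic for $\tilde P$, then it is generic for $P$, and the line
$w+\R c$ crosses at least as many walls in the finer fan. Hence \emph{lower
bounds on path lengths carry over from $P$ to $\tilde P$}. Upper bounds do not,
so we prove the next lemma for $\tilde P$ directly. Put $q=8$ if $k=0$, and
$q=2^h$ otherwise.

\begin{lem}\label{lem:upper}
For every $\sigma\in\{0,1\}^n$, the polytope $\tilde P$ has a coherent monotone
path that starts at $\tilde v$ and has at most
$2^{K+1}\#(\sigma)+4q+2N+2n+1$ edges.
\end{lem}

\begin{proof}
On each slice we optimize lexicographically in the order
$x_1,\dots,x_n,u_1,\dots,u_N$. We minimize $x_i$ if $\sigma_i=0$, and we maximize
all other coordinates. The slices have only finitely many edge directions in
total. So for small $\omega>0$, the vector $w$ with entries
$\pm\omega,\pm\omega^2,\dots$ selects exactly these optima, and they form a
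coherent monotone path.

We describe this path explicitly. In this proof, $\alpha_i,\beta_i,C_i^\pm$
denote the perturbed bounds. The margins in Lemma~\ref{lem:caps} are unaffected,
up to an error that is negligible for our choice of $\varepsilon$. Let $x(t)$ be
the lexicographic optimum subject to the bounds on $x$ and to~\eqref{eq:ends},
with $S^+$ replaced by the least value that the caps allow. Then put
\[u_i(t)=\min(\alpha_i,\beta_i,C_i^-,C_i^+)\qquad\text{for } i=1,\dots,N.\]
No point of the slice is lexicographically better. The point is also feasible.
The lower bounds on $u$ hold by Lemma~\ref{lem:caps}(b). The last inequality
of~\eqref{eq:ends} holds for $t\le2$ by Lemma~\ref{lem:caps}(c), and for $t\ge2$
because then $u_i=C_i^+$ for all $i$. So this is our path, and it starts at
$\tilde v$.

It remains to count the times at which the path is not locally affine. They are
of three kinds.

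\smallskip
\emph{Changes of $x$.} The coordinates with $\sigma_i=1$ rise one after another
at the start of the path and fall one after another at its end. This accounts for
at most $2n$ times. On $[-1,2]$ the vector $x(t)$ is constant and equal to
$\sigma$ up to the perturbation. Outside $[-1,2]$ every $u_i$ equals a cap, so we
restrict attention to $[-1,2]$ from now on.

\smallskip
\emph{Entering or leaving a cap.} The coefficients of the $u_j$ in
$\alpha_i,\beta_i$ are nonnegative, so by induction $u_i(t)$ and
$\min(\alpha_i,\beta_i)$ are concave in $t$. Hence $C_i^--\min(\alpha_i,\beta_i)$
is convex. It is negative at $-1$ and positive on $[0,2]$, so it has exactly one
zero. The same holds for $C_i^+$, by symmetry. This accounts for $2N$ times.

\smallskip
\emph{Switching between $\alpha_i$ and $\beta_i$.} This matters only while $u_i$
is below both of its caps. By Lemma~\ref{lem:caps}(a), $u_1,\dots,u_{i-1}$ are
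then below their caps too. So it suffices to count the switches of the perturbed
network without caps, on the constant input $x(0)$.

Each gate at most doubles the number of affine pieces. If $k=0$, only three of
the first $h$ gates depend on $t$. In either case, $[-1,2]$ splits into at most
$q$ intervals on which none of the first $h$ gates switches. By
Lemma~\ref{lem:network}, the unperturbed $s_0$ has total variation $2\#(\sigma)$.
The perturbation changes $s_0$ by at most $2^{-K-1}$, since errors grow by a
factor of at most $A$ per gate. So if the perturbed $s_0$ changes by $V_j$ on the
$j$th interval, then
\[\sum_j|V_j|\le2\#(\sigma)+2^{-K}q.\]

The last $K$ gates depend only on $s_0$, and they switch at no more than $2^K-1$
threshold values of $s_0$. Without the perturbation, the thresholds are the
numbers $j2^{-K}$ with $0<j<2^K$, and they separate $2^K$ distinct patterns of
branches. The perturbation does not change the pattern at points of $[0,1]$ whose
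distance from all these numbers is at least $2^{-K-2}$. Hence there is exactly
one threshold within $2^{-K-2}$ of each of them, and there are no others. So the
last $K$ gates switch at most $2^K|V_j|+2$ times on the $j$th interval. In total
there are at most
\[q+\sum_j\big(2^K|V_j|+2\big)\le2^{K+1}\#(\sigma)+4q\]
switching times.

\smallskip
Adding the three counts, and one for the final edge, proves the lemma.
\end{proof}

Since small changes of $w$ do not change $\Gamma_w$, we may always assume that
$w$ has no zero entries. So~\eqref{eq:orthant} and Lemmas~\ref{lem:lower}
and~\ref{lem:upper} show that the length $\ell^*$ of a shortest shadow path from
$\tilde v$ satisfies
\begin{equation}\label{eq:sandwich}
2^{K+1}\min_\sigma\#(\sigma)\ \le\ \ell^*\ \le\
2^{K+1}\min_\sigma\#(\sigma)+4q+2N+2n+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Take $K=h+5$. Since $h\ge3$, we have $q\le2^h$, and
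$4q+2N+2n+1\le4\cdot2^h+5h+11\le2^K$. By~\eqref{eq:sandwich}, some $\sigma$ has
$\#(\sigma)\le r$ if and only if $\ell^*\le2^{K+1}r+2^K$. This proves hardness.
Membership is Lemma~\ref{lem:member} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap} and Corollary~\ref{cor:search}]
Given a \textsc{Sat} instance $\varphi$, take $\psi=\neg\varphi$, $k=0$ and
$K=6h+2$. Then $m=2n+5N+2\le6K$. If $\varphi$ is satisfiable,
then~\eqref{eq:sandwich} gives $\ell^*\le2N+2n+33\le m$. Otherwise it gives
$\ell^*\ge2^{K+1}>2^{m/6}$. This proves the theorem.

For the corollary, suppose that the shadow path of $w$ from $\tilde v$ has at
most $2^{m/6}$ edges. By Lemma~\ref{lem:lower}, the signs of the $x$-entries of
$w$, with zeros treated as negative, give an assignment $\sigma$ with
$\#(\sigma)=0$. This assignment satisfies $\varphi$.
\end{proof}

\section{Coherent Monotone Paths}\label{sec:coherent}

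When the path starts at a unique minimizer, \eqref{eq:orthant} is no longer
available. We replace it by a gadget in which every auxiliary objective has a
long path. That such polytopes exist is the theorem of Black and Xue~\cite{BX}.
We need control over the size of the slices as well, so we give a self-contained
construction. Write $\square=[-1,1]^D$.

\begin{lem}\label{lem:gadget}
For $D\ge1$ one can construct, in time polynomial in $D$, a rational number
$0<p<1$ and a system of $6D^2$ linear inequalities in $(y,t)\in\R^D\times\R$
whose slices $E_t\subseteq\R^D$ have the following properties.
\begin{enumerate}
\item[(a)] $E_t\supseteq p\square$ for $t\ge-2$, and $E_t\supseteq2\square$ for
$t\ge-1$.
\item[(b)] For every nonzero $w'\in\R^D$ there is an interval
$J\subseteq[-2+p^2,-1]$ on which $E_t\subseteq\square$ and $w'$ has a unique
maximizer on $E_t$. The curve of these maximizers has $2^D$ affine pieces on $J$.
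\end{enumerate}
\end{lem}

\begin{proof}
We first handle one cone of objectives. For $\theta\ge0$ put $z_0=\theta-1$, and
consider the $3D$ inequalities
\[z_l\le2z_{l-1},\qquad z_l\le2-2z_{l-1},\qquad z_l\ge-2\cdot4^l(1+\theta)
\qquad(1\le l\le D).\]
Let $G(\theta)$ be their solution set in the coordinates
$\xi_l=z_l+4^l(1+\theta)$. Substituting $|\xi_l|\le1+\theta$ gives the first
inclusion below, and $z_l\le1$ together with the lower bounds gives the second:
\[(1+\theta)\square\subseteq G(\theta)\subseteq2\cdot4^D(1+\theta)\square.\]

Let $\theta\in[1,2]$, and let $\kappa\in\R^D$ satisfy
$8^{D-l}\le\kappa_l\le3\cdot8^{D-l}$ for all $l$. We claim that the unique
maximizer of $\kappa$ is $z^*_l=T^l(\theta-1)$. This point is feasible. For any
feasible $z$, put $e_l=T(z_{l-1})-z_l\ge0$. As $T$ is $2$-Lipschitz, induction
gives $|z_l-z_l^*|\le\sum_{i\le l}2^{l-i}e_i$, and hence
$z_l-z_l^*\le-e_l+\sum_{i<l}2^{l-i}e_i$. Therefore
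\[\kappa^\intercal(z-z^*)\le-\sum_ie_i\Big(\kappa_i-\sum_{l>i}2^{l-i}\kappa_l\Big).\]
Each bracket is positive, because
$\sum_{l>i}2^{l-i}\kappa_l\le3\cdot8^{D-i}\sum_{l>i}4^{i-l}<8^{D-i}$. This proves
the claim.

Next we cover all objectives with $2D$ cones. Enumerate the pairs of a coordinate
$a\le D$ and a sign by $j=1,\dots,2D$. For the $j$th pair, let $M_j$ be the
linear map $\xi\mapsto y$ with
\[y_a=\pm\sum_{l=1}^D2\cdot8^{D-l}\xi_l,\]
whose other $D-1$ coordinates are $\xi_2,\dots,\xi_D$. It is invertible, and
$\square\subseteq M_j\square\subseteq8^D\square$. Every nonzero $w'$ has an entry
of largest absolute value, which we may scale to be $\pm1$. For the corresponding
$j$, the vector $\kappa=M_j^\intercal w'$ satisfies
$|\kappa_l-2\cdot8^{D-l}|\le1$, so the claim applies to it.

Finally, we give each $j$ its own interval of time. Put $R=2\cdot32^D$,
$p_j=(4R)^{j-2D-1}$ and $p=p_1$. Define
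\[E_t=\bigcap_{j=1}^{2D}E_t^j,\qquad
E_t^j=p_j\,M_j\,G\big((t+2)/p_j^2\big).\]
These conditions are linear in $(y,t)$. With $r_j(t)=p_j+(t+2)/p_j$, we have
\[r_j(t)\,\square\subseteq E_t^j\subseteq R\,r_j(t)\,\square\qquad(t\ge-2),\]
which gives (a). Let $J_j=[-2+p_j^2,-2+2p_j^2]$. On $J_j$ we have
$R\,r_j(t)\le3Rp_j<1$, whereas $r_i(t)\ge4Rp_j$ for all $i\ne j$. Hence
$E_t=E_t^j\subseteq\square$ on $J_j$. As $t$ runs through $J_j$, the parameter
$\theta$ runs through $[1,2]$, and $z^*$ has $2^D$ affine pieces. This gives (b).
\end{proof}

We attach the gadget to $P$ in such a way that it is invisible while all $u_i$
are at their caps $C_i^-$. Let $Q$ be the set of points $(x,u,y,t)$ that
satisfy~\eqref{eq:gates}, \eqref{eq:caps} and
\begin{gather}
y\in E_t,\qquad |y_l|\le1,\qquad |y_l|\le p/2+S^-\qquad(l\le D),\label{eq:y}\\
\delta'\Big(\sum_ix_i+S^-+\sum_l(p/2+S^--y_l)\Big)\le t+2,\qquad
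\delta'\Big(\sum_ix_i+S^++\sum_l(1-y_l)\Big)\le3-t.\label{eq:newends}
\end{gather}
Here $\delta'>0$ is a rational number of polynomial size for which both left-hand
sides of~\eqref{eq:newends} are at most $p^2/2$ on $\mathcal B\times\square$.
So~\eqref{eq:newends} is redundant for $-2+p^2\le t\le3-p^2$.

Each bracket in~\eqref{eq:newends} is the sum of the slacks of $n+N+D$ other
inequalities of $Q$. It follows that $-2\le t\le3$ on $Q$, and that each extreme
is attained at a single, nondegenerate vertex. Let $\tilde Q$ be the
lexicographic perturbation of $Q$. It is simple, it has $2n+5N+2+4D+6D^2$
inequalities, and $t$ has a unique minimizer and a unique maximizer on it.

\begin{lem}\label{lem:Q}
The length $\ell^*$ of a shortest coherent monotone path of $\tilde Q$ satisfies
\[\min\Big(2^D,\ 2^{K+1}\min_\sigma\#(\sigma)\Big)\ \le\ \ell^*\ \le\
2^{K+1}\min_\sigma\#(\sigma)+4q+2N+2n+D+1.\]
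\end{lem}

\begin{proof}
As before, it suffices to prove the lower bound for $Q$ and for a generic $w$
without zero entries.

Suppose first that the $u_i$-entry of $w$ is negative for some $i$. Let $J$ be
the interval that Lemma~\ref{lem:gadget}(b) assigns to the $y$-part of $w$. For
$t\in J$, the inequalities~\eqref{eq:gates} and~\eqref{eq:newends} are redundant.
Lowering $u_i$ only increases $S^-$, so the maximizer has $u_i=-3B_i$, and hence
$S^-\ge B_i\ge1$. Since $E_t\subseteq\square$, the conditions~\eqref{eq:y} reduce
to $y\in E_t$. So the $y$-part of the maximizer follows the curve of
Lemma~\ref{lem:gadget}(b), and the path has at least $2^D$ edges.

Suppose instead that all $u$-entries of $w$ are positive. For $t\in[0,1]$ we have
$S^-\ge3$ by Lemma~\ref{lem:caps}(a), and $E_t\supseteq2\square$. Thus
$Q_t=P_t\times\square$, and Lemma~\ref{lem:lower} gives at least
$2^{K+1}\#(\sigma)$ edges for some $\sigma$.

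For the upper bound, use the lexicographic order from Lemma~\ref{lem:upper},
followed by maximizing $y_1,\dots,y_D$. Define $x(t)$ as in that proof, now
using~\eqref{eq:newends} with every slack other than the $x_i$ replaced by its
least allowed value. Define $u(t)$ as before, and let
\[y_l(t)=\min(1,\ p/2+S^-),\]
with the perturbed constants. No point of the slice is lexicographically better,
so we only have to check feasibility.

For $t\le-1$, all $u_i$ equal $C_i^-$, and $y_l=p/2$ up to the perturbation. For
$t\ge-1$, we have $0<y_l\le1$ up to the perturbation. In both cases $y$ lies in
the interior of $E_t$, by Lemma~\ref{lem:gadget}(a). The slacks that we replaced
in the first inequality of~\eqref{eq:newends} attain their least values for
$t\le-1$, and those in the second do so for $t\ge2$. At all other times the
respective inequality is redundant. So the point is feasible.

Along this path, $S^-$ is at its least value for $t\le-1$, is convex on $[-1,2]$,
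and exceeds $2$ for $t\ge0$. Hence each $y_l$ switches between its two bounds
exactly once. This adds at most $D$ edges to the count in Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Take $K=h+5$ and $D=K+k+1$. Then
\[4q+2N+2n+D+1\le4\cdot2^h+7h+17\le2^K\qquad\text{and}\qquad 2^D\ge2^{K+1}(r+1).\]
By Lemma~\ref{lem:Q}, some $\sigma$ has $\#(\sigma)\le r$ if and only if
$\ell^*\le2^{K+1}r+2^K$. This proves $\NPPP$-hardness. Membership follows from
Lemma~\ref{lem:member}, with $v$ the minimizer of $c$.

For the second statement, take $\psi=\neg\varphi$, $k=0$, $K=6h+2$ and $D=K+1$.
Then $m\le6K+4D+6D^2\le7D^2$. If $\varphi$ is satisfiable, then
$\ell^*\le2N+2n+D+33\le m$. Otherwise $\ell^*\ge2^D\ge2^{\sqrt{m/7}}$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

An optimal path may be exponentially long, so it cannot serve as a certificate.
Its auxiliary objective can.

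\begin{lem}\label{lem:member}
\textsc{Shadow-Distance} belongs to $\NPPP$.
\end{lem}

\begin{proof}
Fix a coherent monotone path $\Gamma$. For an edge of $\Gamma$ with direction
$e$, put $\lambda_e(w)=-w^\intercal e/c^\intercal e$, which is linear in $w$. The
vector $w$ is generic with $\Gamma_w=\Gamma$ if and only if each edge of $\Gamma$
is exactly the set of maximizers of the corresponding $w+\lambda_e(w)c$. This
means that $(w+\lambda_e(w)c)^\intercal f<0$ for every other edge direction $f$
leaving an endpoint of that edge. These are finitely many strict linear
inequalities in $w$, each of polynomial encoding length. By Cramer's rule, such a
system has a solution of polynomial encoding length if it has any solution,
regardless of the number of inequalities~\cite[Chapter~10]{Sc}. So we may guess
$w$.

For a feasible basis, the reduced costs of $w+\lambda c$ are affine in $\lambda$.
So the interval of $\lambda$ for which the basis is optimal can be computed in
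polynomial time, as observed in~\cite{APR}. The vector $w$ fails to be generic if
and only if some basis is optimal for some $\lambda$ and either has two zero
reduced costs there, or has a reduced cost that vanishes for both $w$ and $c$.
This is one $\NP$ query. For generic $w$, a vertex lies on $\Gamma_w$ if and only
if its interval is nonempty. We check this for $v$.

Since $P$ is simple, the number of edges of $\Gamma_w$ after $v$ equals the
number of feasible bases that have a nonempty interval and an objective value
larger than $c^\intercal v$. This is one $\#\mathsf P$ query. Hence the problem
lies in $\NP^{\#\mathsf P}=\NPPP$.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:complete} and~\ref{thm:gap} settle both the exact and the
approximate complexity of choosing an auxiliary objective from a given vertex.
For coherent monotone paths the exact complexity is settled too, but our gap is
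only $2^{\Omega(\sqrt m)}$. The loss comes from the $6D^2$ inequalities in
Lemma~\ref{lem:gadget}. A version of that lemma with $O(D)$ inequalities would
give the optimal gap $2^{\Omega(m)}$.

Our polytopes have coefficients with polynomially many bits, and we do not know
whether the same gaps hold for coefficients of polynomial magnitude. Finally, we
have kept the objective $c$ fixed throughout. If both directions of the
projection may be chosen, even the existence question seems to be unanswered: is
there a family of polytopes in which \emph{every} two-dimensional shadow has
superpolynomially many vertices in the number of facets?

\end{document}
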